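\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\Mod}{\operatorname{Mod}}

\begin{document}
\title[Filling Pairs, One Crossing at a Time]{Minimally Intersecting Filling Pairs, One Crossing at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N(g)$ count the minimally intersecting filling pairs on a closed oriented surface of genus $g$, up to the action of the mapping class group. We give a short proof of the upper and lower bounds on $N(g)$ due to Aougab and Huang, by cutting one curve open and lengthening it one crossing at a time. The argument uses a single starting example, treats odd and even genus together, and raises the lower bound to $(2g-5)!/(8g-4)$. We then use the same construction to show that the upper bound is sharp up to a subexponential factor.
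\end{abstract}

\maketitle

\section{Introduction}

Let $S_g$ be a closed oriented surface of genus $g\geq 2$, with mapping class group $\Mod(S_g)$. Two essential simple closed curves in minimal position form a \textit{filling pair} if they cut $S_g$ into disks. The pair is \textit{minimally intersecting} if no filling pair on $S_g$ has fewer crossings. Regard such pairs as unordered pairs of isotopy classes, and write $N(g)$ for the number of their $\Mod(S_g)$-orbits.

Our main purpose is to give a simple proof of the following:

\begin{theorem}\label{thm:1}
We have $1\leq N(2)\leq 12$, and for $g\geq 3$,
\begin{equation}\label{eq:new}
\frac{(2g-5)!}{8g-4}\leq N(g)\leq 2^{2g-2}(2g-2)!.
\end{equation}
In particular, for all $g\geq 2$,
\begin{equation}\label{eq:AH}
3^{-5/2}\cdot\frac{3^{g/2}}{g^2}\leq N(g)\leq 2^{2g-2}(4g-5)(2g-3)!.
\end{equation}
\end{theorem}

The estimate \eqref{eq:AH} is Theorem 1.1 of Aougab--Huang \cite{AH}, with an explicit constant in the lower bound. For $g\geq 3$ it follows from \eqref{eq:new} because $(2g-5)!\geq 6^{g-3}\geq 3^{(g-3)/2}$, $8g-4\leq 3g^2$ and $2g-2\leq 4g-5$.

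We compare our proof with the earlier ones. Aougab and Huang encode filling pairs by an equation in a symmetric group. They pass from genus $g$ to $g+2$ by gluing in a decorated genus two surface, and they distinguish the resulting pairs by studying how two such pieces could overlap. (Nieland \cite{Nie} generalizes this gluing.) Aougab--Menasco--Nieland \cite{AMN} construct cycles whose commutator with a fixed cycle is again a cycle, and then rule out conjugacies among them. They obtain $(g-2)!$ orbits for odd $g$ and, by a further construction, $(g-5)(g-3)!$ for even $g$; these are the best previous lower bounds we know of. Chang--Menasco \cite{CM} build examples geometrically from a pair on the torus, attaching bands that merge the boundary components of its neighborhood, with an additional surgery when $g$ is even.

We also attach bands, but we leave one of the curves open and work only at its free end. One new crossing splits a boundary component in two, and a second merges the halves. This raises the genus by one, so the parity of $g$ plays no role. The successive choices can be read off by walking along the open curve, so different choices automatically give different results. Counting all possible choices gives the upper bound.

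The same construction determines $N(g)$ up to a subexponential factor:

\begin{theorem}\label{thm:2}
As $g\to\infty$, $\;N(g)=4^g\,(2g)!\,\exp\bigl(O(\sqrt g\,\log^2 g)\bigr)$.
\end{theorem}

For filling systems with any number of components, not required to be simple, Mondal \cite{Mon} has recently found the precise asymptotics of the analogous count by means of character theory. That result does not give a lower bound for pairs.

\medskip
\textbf{Organization of paper and Acknowledgements.} Section 2 contains the whole proof of Theorem \ref{thm:1}, and Section 3 that of Theorem \ref{thm:2}.

Splitting a face with one edge and restoring it with an adjacent edge is a classical device in the theory of maximum genus embeddings of graphs; see Xuong \cite{Xu}. Our starting example is the genus three pair of \cite{AMN}, cut open. The description of a pair by the order and signs of its crossings is mentioned in \cite[Section 2.3]{AH}, where it gives the bound $2^{2g-1}(2g-1)!$. The separate count of small and large faces in Section 3 is modeled on a standard argument for random transpositions; see for instance Schramm \cite{Sch}.

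\section{Counting Filling Pairs by Extending an Arc}

This section proves Theorem \ref{thm:1}. We use two standard facts about curves \cite[Proposition 1.7 and Lemma 2.9]{FM}. First, two transverse simple closed curves are in minimal position if and only if they form no bigon. Second, minimal position is unique: any two minimal position representatives of a pair of distinct essential isotopy classes differ by an ambient isotopy.

If two curves with $n\geq 1$ crossings cut $S_g$ into $d$ disks, their union is a graph with $n$ vertices and $2n$ edges, so Euler's formula reads
\begin{equation}\label{eq:euler}
n=2g-2+d.
\end{equation}

All bands will be attached compatibly with the orientation. Thus a band with both feet on one boundary circle \textit{splits} it into two circles, each containing one of the two arcs between the feet. A band with its feet on different circles \textit{merges} them.

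\subsection{Diagrams}

Take an oriented annulus $A$ with core curve $\beta$, and $n\geq 1$ disjoint arcs running straight across $A$. Attach $n-1$ thin bands at endpoints of these arcs, so that the arcs and the cores of the bands join into a single arc $\alpha$. Orient $\alpha$, and call its initial point the \textit{tail} and its terminal point the \textit{head}. The result is a \textit{diagram} with $n$ crossings. Diagrams are considered up to orientation preserving homeomorphisms respecting $A$, $\beta$ and the oriented arc $\alpha$.

The \textit{faces} of a diagram are its boundary circles. The crossings divide $\beta$ into $n$ \textit{edges}. Each edge has two \textit{sides}, the arcs of $\partial A$ parallel to it (with the feet of the bands removed). Every side lies on one face, and every face contains a side.

To \textit{extend} a diagram across a side $s$, attach a band from the head to the middle of $s$, and prolong $\alpha$ along this band and then straight across $A$. The new head is in the middle of the side opposite to $s$.

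\begin{lemma}\label{lm:count}
There are $2^{n-1}(n-1)!$ diagrams with $n$ crossings. Each diagram with $n+1$ crossings is an extension of exactly one of them, across exactly one side.
\end{lemma}

\begin{proof}
Number the crossings along $\alpha$, and orient $\beta$ so that crossing $1$ is positive. Record the cyclic order of $1,\dots,n$ along $\beta$ and the signs of the crossings $2,\dots,n$. These data can be prescribed arbitrarily, and they determine the diagram: the order places the arcs in $A$, the signs direct them, and the $j$th band joins the end of arc $j$ to the start of arc $j+1$. An extension inserts $n+1$ into the cyclic order at some edge, and the two sides of that edge give the two signs.
\end{proof}

To \textit{close} a diagram, join the head to the tail by one more band, and cap each boundary circle with a disk. This produces two simple closed curves on a closed oriented surface. Exactly one disk is used if and only if the diagram has exactly two faces, one containing the head and the other the tail. We call such a diagram \textit{good}, and we let $D(g)$ be the number of good diagrams with $2g-1$ crossings.

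\begin{lemma}\label{lm:close}
If $D(g)>0$, then $D(g)/(8g-4)\leq N(g)\leq D(g)$.
\end{lemma}

\begin{proof}
By \eqref{eq:euler}, a good diagram with $2g-1$ crossings closes to a pair on $S_g$. The complement of the pair is connected, so the curves are essential and form no bigon. Hence they are a filling pair, and by \eqref{eq:euler} no filling pair has fewer crossings.

Any minimally intersecting filling pair therefore has $2g-1$ crossings, one complementary disk, and $8g-4$ directed edges. Choose a directed edge, let $\alpha$ be the curve containing it, oriented accordingly, and delete the band around this edge from a regular neighborhood of the pair. What remains is a good diagram which closes to the given pair. By uniqueness of minimal position, every good diagram which closes to a pair in the same orbit arises in this way. So each orbit comes from at least one and at most $8g-4$ good diagrams.
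\end{proof}

\subsection{Proof of the Lower Bound}

Let $T$ denote the face containing the tail. An edge of $\beta$ is \textit{free} if neither of its sides lies on $T$, and the sides of free edges are also called \textit{free}.

\begin{lemma}\label{lm:move}
Suppose that the head lies on a face $F\neq T$, and list the free sides on $F$ as $s_1,\dots,s_r$, in order starting from the head. An extension across a free side $s$ leaves $T$ unchanged, keeps the head off $T$, and increases the number of free edges by one. Moreover:
\begin{enumerate}
\item if $s=s_i$, then $F$ splits into two faces, with at least $i$ and at least $r+1-i$ free sides respectively;
\item if $s$ is not on $F$, then $F$ merges with the face containing $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The old head, the side $s$ and the side opposite to $s$ all lie off $T$. So $T$ is untouched, the new head is not on $T$, and the edge being crossed becomes two free edges. The feet of the new band are at the old head and in the middle of $s$, which gives (2). In case (1), one new face receives $s_1,\dots,s_{i-1}$ and half of $s_i$, and the other receives the remaining half and $s_{i+1},\dots,s_r$. Each half is a free side of the new diagram.
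\end{proof}

The next lemma is the inductive step.

\begin{lemma}\label{lm:step}
From a good diagram with $m$ free edges, two successive extensions produce at least $m(m+1)$ good diagrams with $m+2$ free edges.
\end{lemma}

\begin{proof}
All $2m$ free sides $s_1,\dots,s_{2m}$ lie on the face containing the head. Extend across any $s_i$, splitting this face in two. The new head lies on one of the two pieces, and the other piece has at least $\min(i,2m+1-i)$ free sides (Figure \ref{fig:1}). Extending across any of those merges the pieces, so the diagram is good again. The number of choices is at least
\[
\sum_{i=1}^{2m}\min(i,\,2m+1-i)=m(m+1).\qedhere
\]
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw[double,double distance=3pt] (90:1.5) -- (270:1.5);
\draw (0,0) circle (1.5);
\foreach \t in {125,200,258,348,38}
  {\draw[line width=2pt] (\t:1.5) arc[start angle=\t,delta angle=24,radius=1.5];}
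\fill (90:1.5) circle (2.5pt);
\fill (0:1.5) circle (2.5pt);
\node[above] at (90:1.6) {\small old head};
\node[right] at (0:1.6) {\small new head};
\node at (137:1.85) {$s_1$};
\node at (174:1.8) {$\vdots$};
\node at (212:2.0) {$s_{i-1}$};
\node at (270:1.8) {$s_i$};
\node at (47:1.95) {$s_{2m}$};
\end{tikzpicture}
\caption{The first band splits the face containing the head. Here the side opposite to $s_i$ lies on the right piece, so the second band may end on any free side of the left piece.}
\label{fig:1}
\end{figure}

\begin{lemma}\label{lm:seed}
There is a good diagram with five crossings and two free edges.
\end{lemma}

\begin{proof}
Take all five crossings positive, in the cyclic order $(1,5,2,4,3)$ along $\beta$. A face is traced by turning left at every crossing. As all signs are positive, this means moving in turn forward along $\alpha$, forward along $\beta$, backward along $\alpha$, and backward along $\beta$. With bars marking backward moves, we find the faces
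\[
\text{tail}\xrightarrow{\alpha}1\xrightarrow{\beta}5\xrightarrow{\bar\alpha}4\xrightarrow{\bar\beta}2\xrightarrow{\alpha}3\xrightarrow{\beta}1\xrightarrow{\bar\alpha}\text{tail}
\]
and
\begin{align*}
\text{head}&\xrightarrow{\bar\alpha}5\xrightarrow{\bar\beta}1\xrightarrow{\alpha}2\xrightarrow{\beta}4\xrightarrow{\bar\alpha}3\xrightarrow{\bar\beta}4\xrightarrow{\alpha}5\xrightarrow{\beta}2\\
&\xrightarrow{\bar\alpha}1\xrightarrow{\bar\beta}3\xrightarrow{\alpha}4\xrightarrow{\beta}3\xrightarrow{\bar\alpha}2\xrightarrow{\bar\beta}5\xrightarrow{\alpha}\text{head}.
\end{align*}
These contain all ten sides, so there are no other faces. The edges of $\beta$ missed by the first face are $5\to 2$ and $4\to 3$.
\end{proof}

Now let $g\geq 3$. Start from this diagram and apply Lemma \ref{lm:step} a total of $g-3$ times, with $m=2,4,\dots,2g-6$. By Lemma \ref{lm:count}, different sequences of extensions give different diagrams. Hence
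\[
D(g)\geq\prod_{j=1}^{g-3}2j\,(2j+1)=(2g-5)!,
\]
and Lemma \ref{lm:close} gives the lower bound in \eqref{eq:new}.

\subsection{Proof of the Upper Bound}

For $g\geq 3$ we have just seen that $D(g)>0$. Lemmas \ref{lm:close} and \ref{lm:count} then give
\[
N(g)\leq D(g)\leq 2^{2g-2}(2g-2)!.
\]

\subsection{Genus Two}

Close the diagram with four positive crossings in the cyclic order $(1,2,4,3)$. The four moves $\alpha,\beta,\bar\alpha,\bar\beta$, performed in succession, permute the crossings by $(1\,4\,3)(2)$. So there are two disks, and the genus is $2$ by \eqref{eq:euler}. Since all signs agree, the curves are essential and in minimal position. Thus $N(2)\geq 1$, and the minimal number of crossings is $3$ or $4$.

If it is $3$, then $N(2)\leq 8$ by Lemma \ref{lm:count}, since every filling pair is the closure of a diagram. Suppose it is $4$. On each closed curve, four of the six pairs of crossings are adjacent, so at least two pairs are adjacent on both curves. The crossings in such a pair have the same sign, for otherwise the two edges joining them would bound a bigon. As crossing $1$ is positive, this leaves at most two choices of signs for each of the six cyclic orders. Hence $N(2)\leq 12$, and Theorem \ref{thm:1} is proved. \qed

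\section{Sharpness of the Upper Bound}

In Section 2, every split was followed at once by a merge. We get many more diagrams by extending at random and merging only at the end.

\medskip
\textbf{Theorem \ref{thm:2}.} \textit{As $g\to\infty$, $\;N(g)=4^g\,(2g)!\,\exp\bigl(O(\sqrt g\,\log^2 g)\bigr)$.}

\begin{proof}
By \eqref{eq:new}, only a lower bound is needed. Let $g$ be large, and put
\[
K=\lceil 3\sqrt g\,\log g\rceil,\qquad n=2g-K.
\]
Starting from the diagram of Lemma \ref{lm:seed}, repeatedly extend across a uniformly random free side, until there are $n$ crossings. Lemma \ref{lm:move} applies at every step, and the numbers of choices are $2m$ for $m=2,3,\dots,n-4$. By Lemma \ref{lm:count}, the result is uniformly distributed on a set of $2^{n-5}(n-4)!$ diagrams.

Let $k$ be the number of faces other than $T$ in the result. Call a face other than $T$ \textit{small} if it has at most $\sqrt g$ free sides, and \textit{large} otherwise. There are fewer than $4g$ free sides, hence fewer than $4\sqrt g$ large faces. The number of small faces is initially at most one, and only a split can increase it. By Lemma \ref{lm:move}(1), each of the two pieces in a split is small for at most $\sqrt g$ values of $i$. So a step with $2m$ choices creates on average at most $\sqrt g/m$ small faces. Therefore
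\[
\mathbb{E}[k]\leq 4\sqrt g+1+\sum_{m=2}^{n-4}\frac{\sqrt g}{m}\leq 1+\sqrt g\,(4+\log 2g)\leq\frac K2 .
\]
By Markov's inequality, at least $2^{n-6}(n-4)!$ of our diagrams have $k\leq K$.

Consider one of them. Every face other than $T$ has a free side, because this holds in Lemma \ref{lm:seed} and is preserved in both cases of Lemma \ref{lm:move}. We can therefore perform $k-1$ merges, and reach a good diagram with $n+k-1\leq 2g-1$ crossings. This number is odd by \eqref{eq:euler}, so repeated use of Lemma \ref{lm:step} leads to a good diagram with exactly $2g-1$ crossings. By Lemma \ref{lm:count}, the final diagram determines the one with $n$ crossings from which it came. Lemma \ref{lm:close} now gives
\[
N(g)\geq\frac{2^{2g-K-6}\,(2g-K-4)!}{8g-4}\geq\frac{4^g\,(2g)!}{(8g-4)\,(4g)^{K+6}},
\]
and the logarithm of the last denominator is $O(\sqrt g\,\log^2 g)$.
\end{proof}

This argument does not decide whether the subexponential factor is in fact polynomial.

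\begin{question}
Are there constants $c>0$ and $p$ such that $g^{p}N(g)/\bigl(4^g(2g)!\bigr)\to c$?
\end{question}

\end{document}
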